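\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\adj}{\operatorname{adj}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal models and multiple mirrors]{On the minimal models of complete intersections associated to nef-partitions}
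\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the birationality of toric multiple mirrors. Let $X$ be a general Batyrev--Borisov complete intersection whose divisor classes are those of the ambient variety. Under a combinatorial assumption, every minimal model of $X$ is a toric model of one of its multiple mirrors. Consequently all smooth Calabi--Yau varieties birational to $X$ are derived equivalent, in every dimension. The converse fails without the assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry suggests that the birational models of a Calabi--Yau variety should all be visible from a single mirror family. Through homological mirror symmetry, this agrees with the conjecture of Bondal--Orlov and Kawamata that birational smooth projective Calabi--Yau varieties are derived equivalent \cite{BO,Kaw}. Bridgeland proved the conjecture for threefolds \cite{Bri}. In higher dimensions it is open.

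\medskip

The construction of Batyrev and Borisov \cite{Bor,BB} is a natural place to test these ideas. A nef-partition determines a reflexive Gorenstein cone, and each decomposition of the degree element of this cone gives a Calabi--Yau complete intersection. These varieties share a mirror and are called multiple mirrors. Batyrev and Nill \cite{BN} asked if they are birational, and conjectured that they are derived equivalent. Li \cite{Li} proved the birationality under an assumption on a determinantal variety, and Clarke \cite{Cla} proved it in general. Favero and Kelly \cite{FK} proved the derived equivalence.

\medskip

These results start from multiple mirrors. To apply them to the Bondal--Orlov--Kawamata conjecture, one has to start from an arbitrary birational map and recognize its target. This is not a finite problem, since the movable cone of a complete intersection may have infinitely many chambers and be larger than the effective cone of the ambient variety. We solve it in Theorem \ref{main}.

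\medskip

\noindent{\bf Theorem.} {\it Let $X$ be a general irreducible complete intersection associated to a nef-partition, in a maximal crepant partial resolution $P$ of the ambient toric variety. Assume that $N^1(P)\to N^1(X)$ is bijective and that there is no unprojection relation (Definition \ref{def:unproj}). Then every minimal model of $X$ is a toric model of a multiple mirror of $X$, and any two smooth minimal models of $X$ are derived equivalent.}

\medskip

The proof factors every birational map to a minimal model into toric wall crossings, Li's determinantal maps and covering involutions, followed by an isomorphism. It also gives the finiteness of minimal models and Morrison's movable cone conjecture for $X$. The assumptions are a real restriction, and we do not settle the Bondal--Orlov--Kawamata conjecture for all nef-partitions. In fact, we exhibit a Batyrev--Borisov sevenfold having a minimal model which is not a complete intersection in any simplicial toric variety.

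\medskip

All minimal models were known in several families. These include Wehler varieties \cite{CO}, determinantal threefolds \cite{HT,LW}, and complete intersections of ample divisors in products of projective spaces \cite{Yan}. For threefolds in such products, determinantal flops and flops induced by double covers are studied in \cite{BCLR}. The three kinds of maps used below are therefore known. What we prove is that they exhaust the birational geometry of $X$, including its singular models. Other higher dimensional cases of the derived equivalence conjecture include variations of GIT quotients \cite{BFK} and simple $K$-equivalences of dimension at most fifteen \cite{RZ}.

\medskip

The paper is organized as follows. Section \ref{sec2} recalls multiple mirrors and defines their toric models. Section \ref{sec3} states the question and illustrates it by an example. In Section \ref{sec4} we prove the main theorem and show that its combinatorial assumption cannot be omitted. Section \ref{sec5} applies it to complete intersections in products of projective spaces. The Appendix proves the statement on derived categories which is used in the main theorem.

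\section{Background}\label{sec2}

We work over $\Cc$. A \emph{minimal model} is a projective $\Qq$-factorial terminal variety with nef canonical divisor. A birational map between minimal models is an isomorphism in codimension one \cite{KM}. We write $N^1(X)$ for the real N\'eron--Severi space and $\Mov(X)$ for the \emph{interior} of the cone of movable classes. A $\Qq$-divisor with class in $\Mov(X)$ is the sum of a movable and an ample $\Qq$-divisor, so its stable base locus has codimension at least two.

\subsection{Gorenstein cones and multiple mirrors}

Let $M,N$ be dual lattices of rank $d$. Let $\{\Delta_i\}$ and $\{\nabla_i\}$, $1\le i\le s$, be dual nef-partitions in $M_\Rr$ and $N_\Rr$. Put $n=d-s$, $\overline M=\Zz^s\oplus M$ and $\overline N=\Zz^s\oplus N$. The cones
\[
\begin{split}
K&=\Big\{\Big(a_1,\dots,a_s;\sum a_i\Delta_i\Big)\ \Big|\ a_i\ge0\Big\},\\
K^\vee&=\Big\{\Big(b_1,\dots,b_s;\sum b_i\nabla_i\Big)\ \Big|\ b_i\ge0\Big\}
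\end{split}
\]
are dual reflexive Gorenstein cones \cite{BN}. Their degree elements $\deg\in K$ and $\deg^\vee\in K^\vee$ both have coordinates $(1,\dots,1;0)$, and are interior points. The cones $K^\vee$ and $K$ are generated respectively by
\[
\begin{split}
\Aa&=\{v\in K^\vee\cap\overline N\mid\langle\deg,v\rangle=1\},\\
\Bb&=\{m\in K\cap\overline M\mid\langle m,\deg^\vee\rangle=1\}.
\end{split}
\]
Since $0\in\Delta_i$, we have $\deg=m_1+\dots+m_s$, where $m_i\in\Bb$ is the $i$-th basis vector of $\Zz^s$.

\medskip

A \emph{decomposition} is a subset $E\subset\Aa$ whose sum is $\deg^\vee$. We call the elements of $E^c=\Aa\setminus E$ the \emph{coordinates} of $E$. Each $m\in\Bb$ pairs to $1$ with one element of $E$ and to $0$ with the others. The matrix $(\langle m_i,e\rangle)_{i,\,e\in E}$ is a permutation matrix, so $E$ is part of a basis of $\overline N$.

Fix general coefficients $c_m\in\Cc$, and introduce variables $z_v$ for $v\in\Aa$. For every decomposition $E$ we can write
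\begin{equation}\label{eq:W}
W:=\sum_{m\in\Bb}c_m\prod_{v\in\Aa}z_v^{\langle m,v\rangle}=\sum_{e\in E}z_ef_e,
\end{equation}
where the $f_e$ are nonzero polynomials in the variables $z_v$, $v\in E^c$. For $S\subset\Aa$, we write $z_S=(z_v)_{v\in S}$.

\subsection{Chambers and toric models}

Embed $\overline M$ in $\Zz^\Aa$ by $m\mapsto(\langle m,v\rangle)_v$. Let $\Gamma=\Zz^\Aa/\overline M$, let $\beta_v\in\Gamma$ be the class of the $v$-th basis vector, and let $G=\Hom(\Gamma,\Cc^*)$ act on $z_v$ with weight $\beta_v$. Then $W$ is invariant, $f_e$ has degree $-\beta_e$, and $\sum_v\beta_v=0$. A linear function $\lambda$ on $\Gamma_\Rr$ is the same thing as a relation
\[
\sum_{v\in\Aa}\lambda_vv=0,\qquad\lambda_v=\lambda(\beta_v).
\]

For a decomposition $E$ we have $\Gamma=\Zz^{E^c}/\Ann(E)$. Thus $G$ acts freely on $(\Cc^*)^{E^c}$, with quotient $\operatorname{Spec}\Cc[\Ann(E)]$. The subvarieties of these tori defined by the $f_e$ are the \emph{multiple mirrors} of \cite{Li}. We need all of their toric compactifications.

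Writing $\deg^\vee$ as a positive combination of all points of $\Aa$ gives a relation which is positive on $E^c$. Hence the $\beta_v$, $v\in E^c$, are nonzero in $\Gamma_\Rr$, and they span a strictly convex cone $C_E$ of full dimension. A point $z\in\Cc^{E^c}$ is \emph{$\theta$-semistable} if $\theta\in\Cone(\beta_v\mid z_v\ne0)$. A \emph{chamber} $\sigma$ of $E$ is a maximal cone of the secondary fan on $C_E$ (\cite{CLS} Chapter 14). All $\theta$ in the interior of $\sigma$ have the same semistable locus $U_\sigma$, and $U_\sigma/G$ is a projective simplicial toric variety.

\begin{definition}
Let $V_{E,\sigma}\subset U_\sigma$ be the subscheme defined by the $f_e$, $e\in E$. We call $X_{E,\sigma}=V_{E,\sigma}/G$ a \emph{toric model} of the multiple mirror given by $E$.
\end{definition}

There are finitely many toric models. The $f_e$ may have base points on $U_\sigma$, so $V_{E,\sigma}$ may be singular. Each $\gamma\in\Gamma$ gives a $\Qq$-Cartier divisor class $\Oo(\gamma)$ on $X_{E,\sigma}$. It is semiample for $\gamma\in\sigma$, and ample for $\gamma$ in the interior of $\sigma$.

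We refer to the following setting as $(\dagger)$.

\begin{quote}
Let $E_0$ be the decomposition given by the basis of $\Zz^s$. Let $P$ be a maximal projective crepant partial resolution of the ambient toric Fano variety \cite{BB}. Its rays correspond to $E_0^c$, and $P=U_{\sigma_0}/G$ for a chamber $\sigma_0$ containing $-\beta_e$ for all $e\in E_0$. We assume that $X=X_{E_0,\sigma_0}$ is irreducible of dimension $n\ge2$, and that $\Gamma_\Rr=N^1(P)\to N^1(X)$ is bijective.
\end{quote}

In this setting $V_{E_0,\sigma_0}$ is smooth, and $X$ is a minimal model with trivial canonical divisor \cite{BB}.

\section{The main question}\label{sec3}

\subsection{The main question and its motivation}

The converse of the question of Batyrev and Nill is the following.

\begin{quote}
Is every minimal model birational to $X$ isomorphic to a toric model $X_{E,\sigma}$?
\end{quote}

A positive answer describes the whole birational class by the single polynomial $W$. It then allows us to compare derived categories without following the individual flops. The obstruction is a particular kind of relation among the points of $\Aa$.

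\begin{definition}\label{def:unproj}
An \emph{unprojection relation} is an equality
\[
v_0+\dots+v_c=e_1+\dots+e_c+w,\qquad c\ge1,
\]
among distinct points of $\Aa$, such that some decomposition contains all the $e_j$ and none of $v_0,\dots,v_c,w$.
\end{definition}

For hypersurfaces, such a relation expresses a nonzero lattice point of $\nabla_1$ as the sum of two distinct nonzero ones. The name is explained in Section \ref{sec:necessity}.

\subsection{Example}

Take $W=\sum c_{ijk}x_iy_jz_k$ with $1\le i,j,k\le5$, as in \cite{Li}. Here $\Gamma=\Zz^2$, and the three groups of variables have degrees $(-1,-1)$, $(1,0)$ and $(0,1)$. Each group is a decomposition and has one chamber. The three toric models are intersections of five divisors of bidegree $(1,1)$ in $\Pp^4\times\Pp^4$.

The first model is $\{A(z)y=0\}$ for a $5\times5$ matrix $A(z)$. Let $H_0,H_1$ be the hyperplane classes of $y,z$. The class $H_1$ is on the boundary of the effective cone of $\Pp^4\times\Pp^4$, but it lies in $\Mov(X)$. Beyond it we find the second model $\{x^tA(z)=0\}$. The adjugate of $A(z)$ is proportional to $yx^t$, so the hyperplane class of $x$ is $H_2=4H_1-H_0$. Repeating this gives classes with
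\[
H_{k+1}=4H_k-H_{k-1},\qquad k\in\Zz.
\]
The infinitely many cones $\Cone(H_k,H_{k+1})$ cover $\Mov(X)$, while the three models repeat periodically (see \cite{HT}).

The general proof follows this pattern. We move along a segment in $\Mov(X)$, and show that each wall can be crossed without leaving the list of toric models.

\section{The main theorem}\label{sec4}

Until Section \ref{sec:necessity}, we assume $(\dagger)$ and that there is no unprojection relation.

\subsection{Results on coordinate subspaces}

Fix a decomposition $E$. For $S\subset E^c$, let $J(S)$ be the set of $e\in E$ such that $f_e$ vanishes identically on $\{z_S=0\}$.

\begin{lemma}\label{lem:lattice}
Let $S\subset E^c$ be nonempty, and put $J=J(S)$.
\begin{enumerate}
\item If $|S|=1$, then $J=\emptyset$.
\item If $|S|\ge2$ and $\{z_S=0\}$ meets $U_\sigma$ for some chamber $\sigma$ of $E$, then $|S|-|J|\ge2$.
\item Suppose that $\lambda\ge0$ defines a facet of $C_E$, that $S=\{v\in E^c\mid\lambda_v>0\}$, and that $|S|-|J|\le1$. Then, up to a positive scalar, $\lambda$ is one of the relations
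\[
\sum_{v\in S}v=\sum_{e\in J}e,\qquad\qquad\sum_{v\in S}v=e'+\sum_{e\in J}e\quad(e'\in J).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the lattice point
\[
u=\sum_{v\in S}v-\sum_{e\in J}e.
\]
Let $m\in\Bb$. If $m$ pairs to $1$ with some $e\in J$, then it gives a monomial of $f_e$, and this monomial contains a variable from $S$. Otherwise $m$ pairs to $0$ with all of $J$. In both cases $\langle m,u\rangle\ge0$. Hence $u$ is a point of $K^\vee$, of degree $|S|-|J|$. If the degree is $0$ then $u=0$, and if it is $1$ then $u\in\Aa$.

For $S=\{v\}$, a nonempty $J$ would force $u=v-e=0$. This proves (1).

Now suppose that $|S|\ge2$ and $|S|-|J|\le1$. The point $u$ is not in $E^c\setminus S$, as that would give an unprojection relation. So $u=0$, or $u\in S$, or $u\in E$. Accordingly, we obtain one of the relations
\begin{equation}\label{eq:three}
\sum_{v\in S}v=\sum_{e\in J}e,\qquad
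\sum_{v\in S\setminus\{u\}}v=\sum_{e\in J}e,\qquad
\sum_{v\in S}v=u+\sum_{e\in J}e.
\end{equation}
It defines a nonzero linear function $\mu$ which vanishes on $\beta_v$ for $v\in E^c\setminus S$. A point with $z_S=0$ can therefore be $\theta$-semistable only if $\mu(\theta)=0$. This proves (2).

In (3), the polynomial $f_e$ has $\lambda$-degree $-\lambda_e\ge0$. If this degree is zero, then $f_e$ does not involve $z_S$. If it is positive, then $e\in J$. So $J=\{e\in E\mid\lambda_e<0\}$. This set is nonempty because $\sum\lambda_v=0$, and hence $|S|\ge2$ by (1). The $\beta_v$ with $v\in E^c\setminus S$ span $\lambda^\perp$, so $\mu$ is a positive multiple of $\lambda$. Comparing supports excludes the second relation in \eqref{eq:three}, and shows that $u\in J$ in the third.
\end{proof}

\begin{proposition}\label{prop:normal}
If $V=V_{E,\sigma}$ is nonempty, then it is a normal complete intersection, and its intersection with $(\Cc^*)^{E^c}$ is dense. The locus in $V$ where at least two coordinates vanish has codimension at least two, and $G$ acts freely outside it.
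\end{proposition}

\begin{proof}
Let $T_S$ be the torus orbit on which exactly the coordinates in $S$ vanish. The $f_e$ with $e\notin J(S)$ restrict to independent general members of base point free linear systems on $T_S$. By Bertini's theorem they meet transversally. Thus $V\cap T_S$ is empty or has dimension
\[
|E^c|-s-(|S|-|J(S)|).
\]
Lemma \ref{lem:lattice}(1),(2) now gives the statements on dimension and density. It also shows that $V$ is smooth where at most one coordinate vanishes. Serre's criterion gives normality.

It remains to check freeness on $T_{\{v\}}$. Choose $i$ and $e\in E$ with $\langle m_i,v\rangle=\langle m_i,e\rangle=1$. By Lemma \ref{lem:lattice}(1), some $m\in\Bb$ gives a monomial of $f_e$ without $z_v$. Then $m_i-m\in\Ann(E)$ pairs to $1$ with $v$. Hence the degrees of the coordinates other than $v$ generate $\Gamma$, as required.
\end{proof}

\subsection{Construction of the wall crossings}

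\begin{definition}
A \emph{marked model} is a triple $(E,\sigma,\varphi)$, where $X_{E,\sigma}$ is irreducible and $\varphi:X\dashrightarrow X_{E,\sigma}$ is an isomorphism in codimension one, such that
\[
\psi:\Gamma_\Rr\to N^1(X),\qquad\gamma\mapsto\varphi^*\Oo(\gamma)
\]
is bijective. Its \emph{cone} is $\psi(\sigma)$.
\end{definition}

By $(\dagger)$, the triple $(E_0,\sigma_0,\mathrm{id})$ is a marked model.

\begin{proposition}\label{prop:cross}
Let $(E,\sigma,\varphi)$ be a marked model. Let $\theta$ be a point of a facet of $\sigma$ which lies in no rational subspace of codimension two, and assume that $\psi(\theta)\in\Mov(X)$. Then there is a marked model whose cone contains all points near $\psi(\theta)$ on the other side of the facet. It is obtained from $(E,\sigma,\varphi)$ by a toric wall crossing, a determinantal map or a covering involution.
\end{proposition}

\begin{proof}
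Write $V=V_{E,\sigma}$. Let $\lambda$ be a primitive integral linear function which vanishes on the facet and is nonnegative on $\sigma$. We also regard $\lambda$ as a one-parameter subgroup of $G$. Split $E^c=S_+\sqcup S_0\sqcup S_-$ according to the sign of $\lambda_v$. By the choice of $\theta$, the set $U_\sigma$ consists of the $\theta$-semistable points with $z_{S_+}\ne0$.

Let $z\in V$ satisfy $z_{S_-}=0$. Its $\theta$-semistability depends only on $z_{S_0}$. Keep $z_{S_0}$ and $z_{S_-}$ fixed and vary $z_{S_+}$. The equations of nonpositive $\lambda$-degree remain satisfied. Those of positive $\lambda$-degree are indexed by a subset of $J(S_+)$, and they define a subscheme
\[
F_z\subset\Pp(\lambda_v\mid v\in S_+)
\]
with a finite map to $X_{E,\sigma}$. We have
\begin{equation}\label{eq:fibre}
\dim_zF_z\ge|S_+|-1-|J(S_+)|.
\end{equation}
Choose a rational $\gamma$ near $\theta$ with $\lambda(\gamma)<0$ and $\psi(\gamma)\in\Mov(X)$. The class $\Oo(\gamma)$ is negative on every curve in $F_z$, so these curves lie in its stable base locus. Therefore
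\begin{equation}\label{eq:small}
\operatorname{codim}_V\{z\in V\mid z_{S_-}=0,\ \dim_zF_z>0\}\ge2.
\end{equation}

\medskip

\noindent\emph{Case 1: toric wall crossings.} Suppose that $S_-\ne\emptyset$. Then there is a chamber $\sigma'$ of $E$ on the other side of $\theta$, and $U_{\sigma'}$ consists of the $\theta$-semistable points with $z_{S_-}\ne0$.

If $S_+=\{v\}$, then $z_v$ has no zero on $V$. This gives $\psi(\beta_v)=0$, contrary to the injectivity of $\psi$. So $|S_+|\ge2$.

Suppose that $S_-=\{v\}$. Since $\psi(\beta_v)\neq0$, the divisor $\{z_v=0\}\subset V$ is nonempty. Take one of its points and replace $(z_{S_+},z_v)$ by $(0,1)$. The result lies in $U_{\sigma'}$. By Lemma \ref{lem:lattice}(2) and \eqref{eq:fibre}, we get $\dim_zF_z>0$ along the whole divisor. This contradicts \eqref{eq:small}, so $|S_-|\ge2$.

The schemes $V$ and $V_{E,\sigma'}$ agree away from $\{z_{S_-}=0\}$ and $\{z_{S_+}=0\}$. By Proposition \ref{prop:normal}, these loci have codimension at least two. We obtain a marked model $(E,\sigma',\varphi')$ with the same map $\psi$.

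\medskip

In the remaining cases $S_-=\emptyset$, so $\lambda$ defines a facet of $C_E$. Put $S=S_+$, $J=J(S)$ and $k=|S|$. Then $U_\sigma=U_0\times(\Cc^S\setminus0)$, where $U_0\subset\Cc^{S_0}$ is the $\theta$-semistable locus. Let $B\subset U_0$ be defined by the $f_e$ with $e\notin J$. By \eqref{eq:fibre} and \eqref{eq:small} we have $k-|J|\le1$, so Lemma \ref{lem:lattice}(3) applies.

\medskip

\noindent\emph{Case 2: determinantal maps.} Suppose that $\sum_Sv=\sum_Je$. Then $E'=(E\setminus J)\cup S$ is a decomposition, and
\[
W=\sum_{e\in E\setminus J}z_ef_e(z_{S_0})+z_J^t\,A(z_{S_0})\,z_S
\]
for a $k\times k$ matrix $A$. The function $-\lambda$ defines a facet of $C_{E'}$. Let $\sigma'$ be the chamber of $E'$ containing $\theta$, and put $V'=V_{E',\sigma'}$. Then
\[
\begin{split}
V&=\{Az_S=0\}\subset B\times(\Cc^S\setminus0),\\
V'&=\{z_J^tA=0\}\subset B\times(\Cc^J\setminus0).
\end{split}
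\]
This is the situation of \cite{Li}. Let $D$ be the open subscheme of $\{\det A=0\}\subset B$ on which $A$ has corank one. Over $D$, both $V$ and $V'$ are torsors under $\lambda(\Cc^*)$. Thus $D/G$ is an open subset of both $X_{E,\sigma}$ and $X_{E',\sigma'}$.

The fibres of $V$ and $V'$ over any point of $B$ have the same dimension. Hence the two complements of $D/G$ have the same dimension, which is at most $n-2$ by \eqref{eq:small}. By Proposition \ref{prop:normal}, $X_{E',\sigma'}$ has pure dimension $n$. It is therefore irreducible and isomorphic to $X_{E,\sigma}$ in codimension one.

Let $\psi'$ be the resulting map to $N^1(X)$. It agrees with $\psi$ on $\lambda^\perp$, since those classes come from $D/G$. Put $\delta=\deg(\det A)\in\lambda^\perp$, and take $v\in S$ and $e\in J$. The entry $\adj(A)_{ve}$ has degree $\delta+\beta_v+\beta_e$. On $D$ the adjugate has rank one, so on $V\times_DV'$ it equals $z_Sz_J^t$ times a unit. Taking divisors gives
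\[
\psi(\delta+\beta_v+\beta_e)=\psi(\beta_v)+\psi'(\beta_e).
\]
It follows that
\begin{equation}\label{eq:transvection}
\psi'(\gamma)=\psi\big(\gamma-\lambda(\gamma)\delta\big).
\end{equation}
The linear map in parentheses fixes $\lambda^\perp$ and preserves $\lambda$. So $\psi'$ is bijective. Since $\lambda\le0$ on $\sigma'$, the cone $\psi'(\sigma')$ has the required property.

\medskip

\noindent\emph{Case 3: covering involutions.} Suppose that $\sum_Sv=e'+\sum_Je$ with $e'\in J$. Then $Z=V/\lambda(\Cc^*)\subset B\times\Pp^{k-1}$ is defined by $k-2$ linear equations and one quadratic equation. Each fibre of $Z\to B$ is finite or has no isolated point. By \eqref{eq:small}, the union $Z^\circ$ of the finite fibres has complement of codimension at least two.

Over an open subset of $B$, the scheme $Z^\circ$ is a finite relative complete intersection. Hence it is flat of degree two, and has the canonical involution $g\mapsto\operatorname{tr}(g)-g$. This involution commutes with $G$. It induces a birational map $\iota$ of $X_{E,\sigma}$ which is an isomorphism in codimension one.

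Let $\psi'$ be the map associated to $\iota\circ\varphi$. It agrees with $\psi$ on $\lambda^\perp$. For $v\in S$, consider the resultant of the $k$ forms $z_v$ and $f_e$, $e\in J$, with respect to $z_S$. It is a homogeneous polynomial in $z_{S_0}$, of some degree $\rho\in\lambda^\perp$. By Poisson's formula it defines the same divisor as the norm of $z_v$. Its pullback to $Z^\circ$ is therefore $\operatorname{div}(z_v)+\iota^*\operatorname{div}(z_v)$, and
\[
\psi'(\beta_v)=\psi(\rho-\beta_v).
\]
Thus $\psi^{-1}\psi'$ fixes $\lambda^\perp$ and changes the sign of $\lambda$. The marked model $(E,\sigma,\iota\circ\varphi)$ has the required property.
\end{proof}

We must also show that successive walls cannot accumulate inside the movable cone.

\begin{lemma}\label{lem:finite}
A compact subset $I\subset\Mov(X)$ meets only finitely many distinct cones of marked models.
\end{lemma}

\begin{proof}
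Otherwise, there are a fixed pair $(E,\sigma)$ and markings $\psi_1,\psi_2,\dots$ whose cones are distinct and meet $I$. Choose generators $\gamma_1,\dots,\gamma_t$ of $\sigma$ which give globally generated line bundles on $X_{E,\sigma}$. Each $\psi_j(\gamma_i)$ is the class of a nonzero effective Weil divisor. Its degree with respect to a fixed very ample divisor on $X$ is at least one, and there are only finitely many such classes of bounded degree.

Choose points $\sum_ia_{ij}\psi_j(\gamma_i)\in I$ with $a_{ij}\ge0$. Their degrees are bounded, and hence so are the $a_{ij}$. After passing to a subsequence, $a_{ij}\to a_i$. The volume is bounded below on $I$ by a positive number, and is preserved by isomorphisms in codimension one. Computing it on $X_{E,\sigma}$ and taking the limit gives $\Oo(\sum a_i\gamma_i)^n>0$.

So $\gamma=\sum_{a_i>0}\gamma_i$ gives a big class on $X_{E,\sigma}$, and the degrees of the $\psi_j(\gamma)$ are bounded. Choose $l$ such that $\Oo(l\gamma-\gamma_i)$ is effective for all $i$. Then the degree of $\psi_j(\gamma_i)$ is at most $l$ times that of $\psi_j(\gamma)$. Hence the cones $\psi_j(\sigma)$ take finitely many values, a contradiction.
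\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{main}
Assume $(\dagger)$ and that there is no unprojection relation.
\begin{enumerate}
\item Every birational map from $X$ to a minimal model $X'$ factors as
\[
X\dashrightarrow X_{E,\sigma}\cong X',
\]
where the first map is a finite composition of toric wall crossings, determinantal maps and covering involutions. In particular, $X$ has finitely many minimal models up to isomorphism.
\item Any two smooth minimal models birational to $X$ have equivalent bounded derived categories of coherent sheaves.
\end{enumerate}
\end{theorem}

\begin{proof}
The birational map identifies the ample cone of $X'$ with an open subset of $\Mov(X)$. Join an interior point of the cone of $(E_0,\sigma_0,\mathrm{id})$ to a point of this subset by a segment $I\subset\Mov(X)$. For a very general choice, $I$ meets no rational subspace of codimension two, and its endpoints lie on no rational hyperplane.

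Move along $I$. Whenever it leaves the cone of the current marked model, Proposition \ref{prop:cross} supplies a marked model whose cone contains the next portion of $I$. A convex cone cannot be entered twice. By Lemma \ref{lem:finite}, after finitely many steps we reach a marked model $(E,\sigma,\varphi)$ whose cone contains the endpoint in its interior. Then $X_{E,\sigma}\dashrightarrow X'$ is an isomorphism in codimension one between normal projective varieties, and it takes an ample divisor to an ample divisor. Hence it is an isomorphism. This proves (1).

Suppose that $X'\cong X_{E,\sigma}$ is smooth. \'Etale locally, the stack $[V_{E,\sigma}/G]$ is the quotient of a normal variety by the finite stabilizer of a point. By Proposition \ref{prop:normal}, this finite group acts freely in codimension one. The quotient variety is smooth, so by purity of the branch locus the stabilizer is trivial. Thus $G$ acts freely and $V_{E,\sigma}$ is smooth. Proposition \ref{prop:derived} gives
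\[
D^b(X')\simeq D^b([V_{E_0,\sigma_0}/G]).
\]
The right side does not depend on $X'$, which proves (2).
\end{proof}

\begin{corollary}\label{cor:cone}
Under the same assumptions, $\Bir(X)$ has a rational polyhedral fundamental domain on the convex hull of the rational points of $\overline{\Mov(X)}$.
\end{corollary}

\begin{proof}
For each pair $(E,\sigma)$ which admits a marking, choose one. Let $\Pi$ be the convex hull of the resulting cones. Two markings of the same pair differ by an element of $\Bir(X)$. The argument above shows that the cones of marked models contain a dense subset of $\Mov(X)$. By Lemma \ref{lem:finite} they cover it, so $\Bir(X)\cdot\Pi\supset\Mov(X)$. By Looijenga's theorem (\cite{Loo} Proposition 4.1 and Application 4.14), such a covering by translates of a rational polyhedral cone yields a rational polyhedral fundamental domain.
\end{proof}

\subsection{The assumption cannot be omitted}\label{sec:necessity}

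Let $P$ be the blowup of $\Pp^9$ along $L=\{x_1=x_2=x_3=0\}$. Let $H$ be the hyperplane class and $F$ the exceptional divisor. The toric divisors of $P$ are $F$, three divisors of class $H-F$, and seven of class $H$. The equalities
\[
5H-F=(H-F)+4H=2(H-F)+F+3H
\]
give a nef-partition. The associated complete intersection $X$ is a smooth Calabi--Yau sevenfold. It satisfies $(\dagger)$ by the Lefschetz theorem, since $5H-F$ is ample. A line in a fibre of $F\to L$ gives an unprojection relation with $c=2$.

\begin{proposition}
This $X$ has a minimal model which is not the coarse space of a normal complete intersection in any smooth toric Deligne--Mumford stack. In particular, Theorem \ref{main}(1) fails for $X$.
\end{proposition}

\begin{proof}
The image of $X$ in $\Pp^9$ is
\[
Y=\{a\cdot x=b\cdot x=0\},
\]
where $x=(x_1,x_2,x_3)$, and $a,b$ are triples of general quartics. The map $X\to Y$ is an isomorphism outside the fourfold $\Sigma=\{x=0,\ a\times b=0\}$. Over $\Sigma$ its fibres are lines, except for planes over the nonempty finite set $\{x=a=b=0\}$. So it is an extremal small contraction, and $-F$ is relatively ample.

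We describe the flop by the unprojection of Kustin and Miller \cite{KuM}. In a $\Pp^1$-bundle over $\Pp^9$ with fibre coordinates $(t_0:t_1)$, define $X^+$ by
\[
a\cdot x=b\cdot x=0,\qquad t_1x=t_0\,(a\times b).
\]
On $Y$ the vectors $x$ and $a\times b$ are proportional. Hence $X^+\to Y$ is an isomorphism outside $\Sigma$, and has fibres $\Pp^1$ over $\Sigma$. Where $t_1\ne0$, the last three equations suffice. Where $t_0\ne0$, the five equations are the Pfaffians of a skew $5\times5$ matrix. Since the codimension is three, $X^+$ is Cohen--Macaulay. It is regular in codimension one, hence normal. The relatively ample divisor $\{t_0=0\}$ is the transform of $F$. So $X^+$ is the flop of $X\to Y$, and is a minimal model \cite{KM}.

At a point with $x=a=b=t_1=0$, the ten functions $x,a,b,t_1/t_0$ are local coordinates on the $\Pp^1$-bundle, and the equations are the Pl\"ucker relations. The completed local ring $R$ of $X^+$ is thus that of the cone over $\operatorname{Gr}(2,5)$ at its vertex. It is not a complete intersection. It is factorial, because $\operatorname{Pic}\operatorname{Gr}(2,5)=\Zz\Oo(1)$ and $H^1(\Oo(j))=0$ for all $j$.

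Suppose that $X^+$ were a coarse space as in the statement. Then $R=C^Q$, where $C$ is a normal local complete intersection ring and $Q$ is a finite abelian group acting faithfully. The eigenspaces of $Q$ are reflexive $R$-modules of rank one, hence free. So $C$ is flat over $R$. The complete intersection property descends along flat local homomorphisms \cite{Avr}, and we reach a contradiction.

For the last assertion, note that the same argument applies to any toric model isomorphic to $X^+$. Indeed, $|S|-|J(S)|\ge1$ on every semistable stratum, since the case $u=0$ in the proof of Lemma \ref{lem:lattice} uses no assumption. Hence $V_{E,\sigma}$ is a reduced complete intersection on which $G$ acts generically freely, and the eigenspaces are again reflexive of rank one.
\end{proof}

\section{An application to complete intersections in products of projective spaces}\label{sec5}

Let $X\subset\Pp^{n_1}\times\dots\times\Pp^{n_r}$ be a general complete intersection of $s$ divisors of multidegrees $(d_{1j},\dots,d_{rj})$, where $d_{ij}\ge0$ and $\sum_jd_{ij}=n_i+1$. Call the $i$-th factor \emph{linear} if $d_{ij}\le1$ for all $j$. Here our assumption can be checked on the matrix $(d_{ij})$.

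\begin{corollary}\label{cor:cicy}
Suppose that $X$ is irreducible of dimension at least two, and that the $r$ hyperplane classes form a basis of $N^1(X)$. Suppose also that every equation involving a linear factor has the same multidegree as some other equation. Then the conclusions of Theorem \ref{main} and Corollary \ref{cor:cone} hold. In particular, every smooth projective Calabi--Yau variety birational to $X$ is derived equivalent to $X$.
\end{corollary}

\begin{proof}
Distributing the coordinate hyperplanes among the equations gives a nef-partition satisfying $(\dagger)$. The set $\Aa$ consists of the homogeneous coordinates and one point $e_j$ for each equation.

Let $E$ be a decomposition. The relation $\sum_Ev-\sum_{E_0}v=0$ has a constant coefficient $\epsilon_i\in\{0,1\}$ on the coordinates of the $i$-th factor. Its coefficient on $e_j$ is $-\sum_i\epsilon_id_{ij}$, which must be $0$ or $-1$. Thus decompositions correspond to sets of linear factors, no two of which occur in the same equation. The point $e_j$ is a coordinate of $E$ exactly when its equation involves one of the chosen factors.

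By hypothesis, each coordinate of $E$ therefore has the same degree as another coordinate of $E$. These two have the same coefficient in every relation. An unprojection relation has exactly one coordinate with a negative coefficient, so there is none.
\end{proof}

As an example, fix $a\ge2$ and $m\ge a+2$. Let
\[
X\subset\Pp^{a-1}\times\Pp^{m-1}\times\Pp^{m-1}
\]
be defined by $a$ equations of degree $(1,1,1)$ and $m-a$ equations of degree $(0,1,1)$. Its dimension is $m+a-3$, which can be any integer at least three. Applying the Lefschetz theorem first in $\Pp^{m-1}\times\Pp^{m-1}$ and then in the product shows that Corollary \ref{cor:cicy} applies.

Write $x,y,z$ for the three groups of homogeneous coordinates, and $p,q$ for the variables attached to the two groups of equations. Their degrees are
\[
(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(-1,-1,-1),\quad(0,-1,-1).
\]
The decompositions are $\{p,q\}$, $\{x,q\}$, $\{y\}$ and $\{z\}$. The first two have one chamber each. The last two have two chambers each, since $\beta_q=\beta_p+\beta_x$. In all six cases the ambient toric variety is smooth and the equations are base point free. Hence $X$ has at most six minimal models up to isomorphism. All of them are smooth, and all are derived equivalent.

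\section{Appendix: factorization categories and smooth toric models}

We compare smooth toric models through the Landau--Ginzburg model $W$, following \cite{HW,FK}. When the $f_e$ have base points, the critical locus of $W$ in a phase can have components outside the complete intersection. These are the exoflop components of \cite{Asp}. We show that they contribute nothing when the toric model is smooth.

Let $\widehat G\subset(\Cc^*)^\Aa$ be the inverse image of the one-parameter subgroup $\deg^\vee$ of $\overline N\otimes\Cc^*$. For every decomposition $E$ we have $\widehat G=G\times\Cc^*$, where $\Cc^*$ scales $z_E$. For an invariant open set $U\subset\Cc^\Aa$, let $\MF(U)$ be the absolute derived category of coherent $\widehat G$-equivariant factorizations of $W$. Let $\widehat U_\theta\subset\Cc^\Aa$ be the $\theta$-semistable locus for $G$. We use the following known facts.

\begin{enumerate}
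\item[(A)] Since $\sum\beta_v=0$, the categories $\MF(\widehat U_\theta)$ for generic $\theta$ are all equivalent \cite{HW,BFK}.
\item[(B)] If the $f_e$ form a regular sequence on $U_\sigma$ and $V_{E,\sigma}$ is smooth, then $\MF(U_\sigma\times\Cc^E)\simeq D^b([V_{E,\sigma}/G])$ \cite{Isik,Shi,Hir}.
\item[(C)] Restriction to an invariant open subset is essentially surjective, and morphisms satisfy the Mayer--Vietoris sequence. Moreover $\MF(U)=0$ if $W$ has no critical point on $U$. These are standard properties of $\MF(U)$, which is the equivariant singularity category of $W^{-1}(0)\cap U$ (see \cite{BFK,Hir}).
\end{enumerate}

\begin{proposition}\label{prop:derived}
Assume $(\dagger)$. If $V=V_{E,\sigma}$ is nonempty and smooth of codimension $s$ in $U_\sigma$, then
\[
D^b([V/G])\simeq D^b([V_{E_0,\sigma_0}/G]).
\]
\end{proposition}

\begin{proof}
Take a generic $\theta_0\in\sigma_0$. Adding a nonnegative combination of the $-\beta_e$, $e\in E_0$, keeps $\theta_0$ in the interior of $\sigma_0$. Hence $\widehat U_{\theta_0}=U_{\sigma_0}\times\Cc^{E_0}$. For a generic $\theta\in\sigma$, facts (A) and (B) give
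\[
\mathcal T:=\MF(\widehat U_\theta)\simeq D^b([V_{E_0,\sigma_0}/G]).
\]
In particular, $\mathcal T$ is idempotent complete. It also has no nontrivial orthogonal decomposition. Indeed, on the stack $[V_{E_0,\sigma_0}/G]$ the indecomposable vector bundles generate the derived category, and each has a nonzero map to the structure sheaf of a general point.

The subset $V\times0$ of $\widehat U_\theta$ is closed, being defined by $z_E=0$ and the $f_e$. Cover $\widehat U_\theta$ by
\[
U_1=U_\sigma\times\Cc^E,\qquad U_2=\widehat U_\theta\setminus(V\times0).
\]
A critical point of $W$ in $U_1$ satisfies $f_e=0$ for all $e$ and $\sum z_e\,df_e=0$. Since the $df_e$ are independent along $V$, it lies in $V\times0$. So $\MF(U_1\cap U_2)=0$, and for objects $\mathcal F,\mathcal G$ of $\mathcal T$ we have
\[
\Hom(\mathcal F,\mathcal G)=\Hom_{U_1}(\mathcal F,\mathcal G)\oplus\Hom_{U_2}(\mathcal F,\mathcal G),
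\]
compatibly with composition. Splitting the resulting idempotents gives an orthogonal decomposition $\mathcal T=\mathcal T_1\oplus\mathcal T_2$. Restriction to $U_1$ is fully faithful on $\mathcal T_1$ and zero on $\mathcal T_2$. By (B) and (C), we have $\mathcal T_1\simeq D^b([V/G])\ne0$. Therefore $\mathcal T_2=0$, and the proposition follows.
\end{proof}

\begin{thebibliography}{BCLR}

\bibitem[Asp]{Asp} P. Aspinwall, \emph{Exoflops in two dimensions}, J. High Energy Phys. (2015).

\bibitem[Avr]{Avr} L. Avramov, \emph{Flat morphisms of complete intersections}, Soviet Math. Dokl. 16 (1975).

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).

\bibitem[BB]{BB} V. Batyrev, L. Borisov, \emph{On Calabi--Yau complete intersections in toric varieties}, arXiv:alg-geom/9412017.

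\bibitem[BN]{BN} V. Batyrev, B. Nill, \emph{Combinatorial aspects of mirror symmetry}, Contemp. Math. 452 (2008).

\bibitem[BO]{BO} A. Bondal, D. Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM, Beijing, 2002.

\bibitem[Bor]{Bor} L. Borisov, \emph{Towards the mirror symmetry for Calabi--Yau complete intersections in Gorenstein toric Fano varieties}, arXiv:alg-geom/9310001.

\bibitem[Bri]{Bri} T. Bridgeland, \emph{Flops and derived categories}, Invent. Math. 147 (2002).

\bibitem[BCLR]{BCLR} C. Brodie, A. Constantin, A. Lukas, F. Ruehle, \emph{Flops for complete-intersection Calabi--Yau threefolds}, J. Geom. Phys. 186 (2023).

\bibitem[CO]{CO} S. Cantat, K. Oguiso, \emph{Birational automorphism groups and the movable cone theorem for Calabi--Yau manifolds of Wehler type via universal Coxeter groups}, Amer. J. Math. 137 (2015).

\bibitem[Cla]{Cla} P. Clarke, \emph{Birationality and Landau--Ginzburg models}, arXiv:1608.07917.

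\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.

\bibitem[FK]{FK} D. Favero, T. Kelly, \emph{Proof of a conjecture of Batyrev and Nill}, Amer. J. Math. 139 (2017).

\bibitem[HW]{HW} M. Herbst, J. Walcher, \emph{On the unipotence of autoequivalences of toric complete intersection Calabi--Yau categories}, Math. Ann. 353 (2012).

\bibitem[Hir]{Hir} Y. Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. 153 (2017).

\bibitem[HT]{HT} S. Hosono, H. Takagi, \emph{Movable vs monodromy nilpotent cones of Calabi--Yau manifolds}, SIGMA 14 (2018).

\bibitem[Isi]{Isik} M. U. Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013).

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. 61 (2002).

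\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KuM]{KuM} A. Kustin, M. Miller, \emph{Constructing big Gorenstein ideals from small ones}, J. Algebra 85 (1983).

\bibitem[LW]{LW} C.-J. Lai, S.-S. Wang, \emph{The movable cone of Calabi--Yau threefolds of determinantal type}, J. Pure Appl. Algebra 226 (2022).

\bibitem[Li]{Li} Z. Li, \emph{On the birationality of complete intersections associated to nef-partitions}, arXiv:1310.2310.

\bibitem[Loo]{Loo} E. Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).

\bibitem[RZ]{RZ} M. Rampazzo, N. Zhang, \emph{A classification of simple $K$-equivalences by roof type}, arXiv:2612.40882.

\bibitem[Shi]{Shi} I. Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012).

\bibitem[Yan]{Yan} J. I. Y\'a\~nez, \emph{Birational automorphisms and movable cone of Calabi--Yau complete intersections}, J. Pure Appl. Algebra 226 (2022).

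\end{thebibliography}

\end{document}
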